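\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Lop}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\title[Transfer operator eigenvalues]{Transfer operator eigenvalue bounds
from the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharpened form of the Bandtlow--Jenkinson eigenvalue bounds for
holomorphic transfer operators by applying the Schwarz lemma to a
determinant of generalised eigenfunctions.
\end{abstract}

\maketitle

A family of maps $T_i$ and weights $w_i$, indexed by a finite or countably
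infinite set $\I$, determines the \emph{transfer operator}
$\Lop f=\sum_{i\in\I}w_i\cdot f\circ T_i$.
The eigenvalues of such operators govern correlation decay and dynamical
zeta functions for expanding maps (see e.g.~\cite{baladi,ruelle}).

When the data are holomorphic on a ball $B\subset\C^d$, Bandtlow and
Jenkinson \cite[Thm.~1]{bj1} found explicit bounds for the
eigenvalues\footnote{Non-zero eigenvalues are repeated according to
algebraic multiplicity and listed by non-increasing modulus, ties being
broken arbitrarily. If there are only finitely many, the list is continued
by zeros.} $\lambda_n(\Lop)$ of $\Lop$ on the Hardy space $H^2(B)$.
Their bounds are (\ref{old}) and (\ref{oldone}) below. This note gives a
short proof of both, by way of the stronger inequality (\ref{new}).

\begin{theorem}\label{main}
Let $B\subset\C^d$ be an open Euclidean ball and let $0<r<1$. For $i\in\I$
let $w_i:B\to\C$ and $T_i:B\to B$ be holomorphic. Assume that
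$\sum_{i\in\I}\sup_B|w_i|<\infty$, and that every $T_i$ takes its values in
the ball obtained by shrinking $B$ about its centre by the factor $r$. Put
\[
W:=\sup_{z\in B}\sum_{i\in\I}|w_i(z)|\,,\qquad
\gamma_n:=\frac{d}{d+1}(d!\,n)^{1/d}-\frac d2\,.
\]
Then $\Lop$ is a compact operator on $H^2(B)$, and for every $n\ge1$,
\begin{equation}\label{new}
|\lambda_n(\Lop)|\le
|\lambda_1(\Lop)\cdots\lambda_n(\Lop)|^{1/n}\le W\,r^{\gamma_n}\,.
\end{equation}
In particular, apart from the trivial case $W=0$ (where $\Lop=0$),
\begin{equation}\label{old}
|\lambda_n(\Lop)|<\frac{W\sqrt d}{r^d(1-r^2)^{d/2}}\
n^{(d-1)/(2d)}\ r^{\frac{d}{d+1}(d!)^{1/d}n^{1/d}}\,,
\end{equation}
and for $d=1$,
\begin{equation}\label{oldone}
|\lambda_n(\Lop)|\le\frac{W}{\sqrt{1-r^2}}\ r^{(n-1)/2}\,.
\end{equation}
\end{theorem}

\begin{remark}
(i) The proof in \cite{bj1} factors $\Lop$ through an embedding, bounds the
approximation numbers of the embedding by means of the reproducing kernel
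and an orthonormal basis of $H^2(B)$, applies Weyl's inequality, and then
estimates the resulting geometric means. A variant
\cite[Thm.~3.2]{bj2} quotes known bounds on approximation numbers in the
supremum norm and a Banach space Weyl inequality. It gives
$Wn^{1/2}r^{\gamma_n-d/2}$, which is weaker than (\ref{old}) for large $n$.
The argument below needs neither approximation numbers nor any Weyl
inequality, and (\ref{new}) improves on both bounds. For domains other than
balls see \cite{bj3}.

(ii) The ingredients are classical. Lemma~\ref{schwarz} is the basic
estimate in Laurent's method of interpolation determinants in transcendence
theory \cite{laurent,waldschmidt}, where degree counts like
Lemma~\ref{count} are also standard. The proof of Lemma~\ref{count} is the
``bathtub'' comparison familiar from Li and Yau \cite{liyau}. Viewing
$\lambda_1\cdots\lambda_n$ as an eigenvalue of an exterior power goes back
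at least to Weyl \cite{weyl}, and compactness is obtained from Montel's
theorem as in \cite{bj1}. What appears to be new is the use of the Schwarz
lemma directly on the eigenfunction of the exterior power.
\end{remark}

\begin{example}
(i) For the Gauss map one has $T_i(z)=(i+z)^{-1}$ and $w_i=T_i^2$, $i\ge1$.
On the disc $|z-1|<3/2$ used in \cite{bj1}, one may take $r=2/3$, and
$W=\pi^2/2$. Hence
\[
|\lambda_n(\Lop)|\le\frac{\pi^2}{2}\,(2/3)^{(n-1)/2}
\qquad(n\ge1)\,.
\]

(ii) On the unit disc, the operator $\Lop f(z)=f(rz)$ has $W=1$ and
eigenvalues $1,r,r^2,\ldots$\,. Since $\gamma_n=(n-1)/2$ when $d=1$, the
second inequality in (\ref{new}) is then an equality for every $n$.
\end{example}

\begin{notation}
Write $B_\rho$ for the open ball of radius $\rho$ about $0\in\C^d$, and
$B_\rho^n$ for its $n$-fold Cartesian power. After translating and rescaling
we may assume that $B=B_1$, so that $T_i(B_1)\subset B_r$. For a multi-index
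$\alpha\in\N_0^d$, the degree of the monomial $z^\alpha$ is denoted by
$|\alpha|$.

The Hilbert space $H^2(B_1)$ consists of the holomorphic functions $f$ on
$B_1$ for which
\[
\|f\|^2:=\sup_{0<\rho<1}\int_{\partial B_1}|f(\rho\xi)|^2\,d\sigma(\xi)
<\infty\,,
\]
where $\sigma$ is normalised surface measure. (For the equivalent
description by boundary values, used in \cite{bj1}, see
\cite[\S5.6]{rudin}.) Only two properties of this norm are needed: the
evident bound $\|f\|\le\sup_{B_1}|f|$, and the boundedness of
$\{f:\|f\|\le1\}$ uniformly on each compact subset of $B_1$
\cite[Thm.~7.2.5]{rudin}.
\end{notation}

The exponent $\gamma_n$ comes from the following count.

\begin{lemma}\label{count}
If $\alpha_1,\ldots,\alpha_n\in\N_0^d$ are distinct, then
$|\alpha_1|+\cdots+|\alpha_n|\ge n\gamma_n$.
\end{lemma}

\begin{proof}
Put $t=(d!\,n)^{1/d}$ and $g(x)=x_1+\cdots+x_d-t$. Let
$E\subset[0,\infty)^d$ be the union of the disjoint cubes
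$\alpha_k+[0,1)^d$, and let $S$ be the simplex consisting of all points of
$[0,\infty)^d$ at which $g$ is negative. Then
\[
\sum_{k=1}^n\Bigl(|\alpha_k|+\frac d2-t\Bigr)
=\int_E g\ \ge\ \int_S g=-\frac{t^{d+1}}{(d+1)!}=-\frac{nt}{d+1}\,,
\]
which rearranges to the assertion.
\end{proof}

\begin{lemma}\label{schwarz}
Let $f_1,\ldots,f_n$ be bounded holomorphic functions on $B_1$, and define
\begin{equation}\label{F}
F(z_1,\ldots,z_n):=\det\bigl(f_j(z_k)\bigr)_{j,k=1}^n
\qquad(z_1,\ldots,z_n\in B_1)\,.
\end{equation}
Then $\sup_{B_r^n}|F|\le r^{n\gamma_n}\sup_{B_1^n}|F|$.
\end{lemma}

\begin{proof}
Near the origin write $f_j(z)=\sum_\alpha c_{j,\alpha}z^\alpha$. Since a
determinant is linear in each column, the Taylor series of $F$ is
\[
\sum_{\alpha_1,\ldots,\alpha_n\in\N_0^d}
\det\bigl(c_{j,\alpha_k}\bigr)_{j,k=1}^n\
z_1^{\alpha_1}\cdots z_n^{\alpha_n}\,.
\]
A coefficient is zero whenever two of the $\alpha_k$ coincide, so by
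Lemma~\ref{count} every non-zero term has degree at least $n\gamma_n$.
Thus for fixed $\mathbf z\in B_1^n$, the function
$\zeta\mapsto F(\zeta\mathbf z)$ is holomorphic on the unit disc, is bounded
by $\sup_{B_1^n}|F|$, and vanishes at $0$ to order at least $n\gamma_n$. The
Schwarz lemma\footnote{If $\varphi$ is holomorphic on the unit disc,
$|\varphi|\le M$, and $\varphi$ vanishes at $0$ to order at least
$m\in\N_0$, then $|\varphi(\zeta)|\le M|\zeta|^m$, by the maximum principle
for $\varphi(\zeta)/\zeta^m$.}
gives $|F(r\mathbf z)|\le r^{n\gamma_n}\sup_{B_1^n}|F|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Any $f\in H^2(B_1)$ is bounded on $B_r$, so the series for $\Lop f$
converges uniformly on $B_1$. Its sum is therefore holomorphic, and
\begin{equation}\label{sup}
\|\Lop f\|\le\sup_{B_1}|\Lop f|\le W\sup_{B_r}|f|\,.
\end{equation}
By Montel's theorem, a bounded sequence in $H^2(B_1)$ has a subsequence
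converging uniformly on $B_r$. By (\ref{sup}), $\Lop$ maps this subsequence
to a Cauchy sequence in $H^2(B_1)$. So $\Lop$ is compact.

Write $\lambda_k=\lambda_k(\Lop)$. The first inequality in (\ref{new}) holds
because the $|\lambda_k|$ are non-increasing, and in proving the second we
may assume $\lambda_n\ne0$. Choosing Jordan bases in the finite-dimensional
generalised eigenspaces, we obtain linearly independent
$f_1,\ldots,f_n\in H^2(B_1)$ with $\Lop f_j=\sum_{l=1}^nA_{jl}f_l$, where
the matrix $A$ is triangular with diagonal $\lambda_1,\ldots,\lambda_n$.
As $A$ is invertible, each $f_j$ lies in the range of $\Lop$, and so is
bounded by (\ref{sup}). Define $F$ by (\ref{F}) and put
$M=\sup_{B_1^n}|F|<\infty$. Linear independence of the $f_j$ means that the
vectors $(f_1(z),\ldots,f_n(z))$, $z\in B_1$, span $\C^n$, so $M>0$.

Now evaluate $\det\bigl((\Lop f_j)(z_k)\bigr)$ in two ways. The relations
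$\Lop f_j=\sum_lA_{jl}f_l$ show that it equals $(\det A)F(z_1,\ldots,z_n)$.
Alternatively, insert the absolutely convergent series defining $\Lop$ and
expand each column. Comparing the results,
\[
\lambda_1\cdots\lambda_n\,F(z_1,\ldots,z_n)
=\sum_{i_1,\ldots,i_n\in\I}w_{i_1}(z_1)\cdots w_{i_n}(z_n)\,
F\bigl(T_{i_1}(z_1),\ldots,T_{i_n}(z_n)\bigr)\,.
\]
On the right, $F$ is evaluated only at points of $B_r^n$. Taking the
supremum of the modulus over $B_1^n$ and using Lemma~\ref{schwarz}, we get
\[
|\lambda_1\cdots\lambda_n|\,M\le W^n\sup_{B_r^n}|F|
\le W^nr^{n\gamma_n}M\,.
\]
Division by $M$ proves (\ref{new}).

The right side of (\ref{old}) is $Wr^{\gamma_n}$ multiplied by
$\sqrt d\,n^{(d-1)/(2d)}\bigl(r(1-r^2)\bigr)^{-d/2}>1$, so (\ref{old})
follows when $W>0$. If $d=1$ then $\gamma_n=(n-1)/2$, and (\ref{oldone})
follows as well.
\end{proof}

\end{document}
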